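\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of well-posedness for the stochastic\\
Cahn-Hilliard equation with a singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Scarpa's well-posedness theorem for the
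stochastic Cahn-Hilliard equation with a potential whose convex part is
finite on the real line, possibly nonsmooth and of arbitrary growth.
Additive and multiplicative noise are treated together. The solution is a
weak limit of one sequence of finite-dimensional equations, and one
comparison of energies identifies all the nonlinear terms. Pathwise
estimates, strong compactness and the fixed-point argument for the noise
are not needed. The method also gives the regularity of the chemical
potential.
\end{abstract}

\section{Introduction}

The Cahn-Hilliard equation \cite{CH} models the separation of a binary
mixture into two phases. The flux of the order parameter $u$ is driven by
a chemical potential $w$, which up to a source $g$ is the derivative of
the free energy
\[
  \frac12\int_D|\nabla u|^2+\int_D\bigl(j(u)+\widehat\pi(u)\bigr).
\]
The double-well potential is split here into a convex function $j$, with
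subdifferential $\beta$, and a function $\widehat\pi$ with Lipschitz
derivative $\pi$. Including thermal fluctuations, as proposed by Cook
\cite{Cook}, leads to the system
\begin{align}
  \label{eq1}
  du-\Delta w\,dt=B(t,u)\,dW \qquad&\text{in }(0,T)\times D,\\
  w\in-\Delta u+\beta(u)+\pi(u)+g \qquad&\text{in }(0,T)\times D,\\
  \partial_{\bf n}u=\partial_{\bf n}w=0
     \qquad&\text{on }(0,T)\times\partial D,\\
  \label{eq4}
  u(0)=u_0\qquad&\text{in }D,
\end{align}
on a smooth bounded domain $D\subset\R^N$, $N\in\{2,3\}$, with a
cylindrical Wiener process $W$.

For polynomial potentials the stochastic theory goes back to
\cite{EM,DPD}. The recent works \cite{AV,BCGKW} allow gradient noise,
under growth conditions on the potential. Scarpa \cite{S} proved
well-posedness with no growth or smoothness condition: $j$ only has to be
finite and to have comparable size at $+\infty$ and $-\infty$. The
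difficulty in this generality is that $\beta(u)$ is merely integrable.

The proof in \cite{S} follows the method of \cite{BDR,MS1} and has three
stages. First, for smooth additive noise, the Yosida approximations are
estimated both in mean and path by path. The Aubin-Lions theorem gives a
limit along a subsequence depending on $\omega$, and measurability is
recovered through pathwise uniqueness. Next, a second limit removes the
smoothness of the noise. Last, a contraction argument on short time
intervals gives the multiplicative case. The later proof in \cite{S2},
which includes the viscous equation, has the same stages, and so do the
proofs for related equations in \cite{MS3,GWWZ}.

We show that these three stages can be replaced by one weak limit. We
couple the Galerkin and Yosida parameters, prove two estimates in mean,
and pass to the limit on $\Omega\times(0,T)\times D$, where measurability
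is automatic. The limit satisfies an energy identity in the dual of
$H^1(D)$. Subtracting it from the energy inequality of the approximations
shows that a sum of three nonnegative terms vanishes; see \eqref{key}.
One term identifies $\pi(u)$, one identifies $B(u)$, and the third is the
gap in the Fenchel-Young inequality, which identifies $\beta(u)$. The
same identity gives continuous dependence, and it is the only lemma of the
paper.

The ingredients come from earlier work. The two estimates are those in
mean of \cite{S}, and weak $L^1$ compactness is drawn from the conjugate
of $j$ as in \cite{BDR}. The proof of the energy identity adapts the use
of Markovian smoothing and Jensen's inequality in \cite{MS1,S}. Comparing
exponentially weighted energies is the monotonicity method of Pardoux and
Krylov-Rozovski\u{\i} \cite{P,KR}; see \cite{BSVZ} for a recent use with
a multivalued term. Closest to our argument are the papers \cite{MS2,MS3}
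of Marinelli and Scarpa on equations in divergence form. Weak limits on
the product space are used in \cite{MS2}, and in \cite{MS3} monotone
graphs are identified by comparing energies, within the three-stage
construction. What we add is that this comparison alone suffices, even
with a nonmonotone term, multiplicative noise and a random mean value. The
regular terms form a quadratic form and the singular ones a convex
integral, so that the approximations of $\beta(u)$ never have to be paired
with the unbounded limit $u$.

Section~\ref{sec:main} contains the assumptions and the statements.
Section~\ref{sec:wp} contains the whole proof of well-posedness.
Section~\ref{sec:reg} is a complement, in which we derive the regularity
result of \cite{S} with a necessary change in one moment exponent.

\section{Assumptions and main results}
\label{sec:main}

\subsection{Notation, setting and assumptions}

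Let $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\mathbb P)$ satisfy the usual
conditions, and let $W$ be a cylindrical Wiener process on a Hilbert space
$U$ with orthonormal basis $(b_i)_{i\ge1}$. Put
$\Omega_T:=\Omega\times(0,T)$, $Q:=\Omega_T\times D$ and
\begin{gather*}
  H:=L^2(D),\qquad V_1:=H^1(D),\qquad
  V_2:=\{v\in H^2(D):\partial_{\bf n}v=0\},\\
  \bar V_2:=\{v\in V_2:\Delta v\in L^\infty(D)\}.
\end{gather*}
We write $\norm\cdot$ for the norm of $H$, $(x,y):=\int_Dxy$ whenever $xy$
is integrable, and $y_D$ for the mean of $y$ on $D$. The letter $C$
denotes constants independent of the approximation index $n$.

Let $A:=-\Delta$ with domain $V_2$. Its graph norm is equivalent to the
$H^2$ norm, and $V_2\embed L^\infty(D)$. Let $(e_k)_{k\ge0}$ be an
orthonormal basis of eigenfunctions, with eigenvalues
$0=\mu_0<\mu_1\le\mu_2\le\dots\to\infty$, and let $P_n$ be the orthogonal
projection onto the span of $e_0,\dots,e_n$. Since the $e_k$ span a dense
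subspace of $V_2$, a function $y\in L^1(D)$ is determined by the numbers
$(y,e_k)$. On $V_1^*$ we set
\[
  (x,y)_*:=\sum_{k\ge1}\frac{\langle x,e_k\rangle\langle y,e_k\rangle}{\mu_k},
  \qquad |y|_*^2:=(y,y)_*,\qquad \norm y_*^2:=|y|_*^2+y_D^2 .
\]
Then $\norm\cdot_*$ is an equivalent norm on $V_1^*$, and the
Cauchy-Schwarz inequality gives
\begin{equation}\label{dual}
  |(y,v-v_D)|\le|y|_*\norm{\nabla v},\qquad y\in H,\ v\in V_1 .
\end{equation}
For a Hilbert-Schmidt operator $G\in\cL_2(U,H)$ we put
$\norm G^2:=\sum_i\norm{Gb_i}^2$, $|G|_*^2:=\sum_i|Gb_i|_*^2$ and
$G_Db:=(Gb)_D$.

Our assumptions are as follows. The arguments $(\omega,t)$ are omitted.
\begin{itemize}
\item[(H1)] $j:\R\to[0,\infty)$ is convex, $j(0)=0$, $\beta=\partial j$,
and $j(-r)\le C_j(1+j(r))$ for all $r$. The function $\pi:\R\to\R$ is
Lipschitz with constant $C_\pi$.
\item[(H2)] $u_0\in L^2(\Omega,\cF_0;H)$, and $g\in L^2(\Omega_T;H)$ is
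progressively measurable.
\item[(H3)] $B:\Omega\times[0,T]\times V_1\to\cL_2(U,H)$ is progressively
measurable, $B_D:=B(x)_D$ does not depend on $x$, and for some $C_B\ge0$
and $f\in L^2(\Omega_T)$,
\[
  |B(x)-B(y)|_*\le C_B\norm{x-y}_*,\qquad
  \norm{B(x)}\le |f|+C_B\norm x_{V_1},\qquad x,y\in V_1 .
\]
\item[(H4)] The process $m(t):=(u_0)_D+\int_0^tB_D\,dW$ satisfies
$j(2m)\in L^1(\Omega_T)$.
\end{itemize}

\begin{rmk}\label{rmk:hyp}
These assumptions contain both settings of \cite{S}. The inequality in
(H1) follows from the condition
$\limsup_{|r|\to\infty}j(r)/j(-r)<\infty$ used there. In the additive
setting $B$ does not depend on $x$, and $j(\alpha(u_0)_D)$ and
$j(\alpha\int_0^\cdot B_D\,dW)$ are assumed integrable for all $\alpha>0$.
The choice $\alpha=4$ gives (H4) by convexity. In the multiplicative
setting (H3) holds with $B_D=0$, and the choice $\alpha=2$ gives (H4).
\end{rmk}

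Besides finite-dimensional It\^o calculus, we use the following textbook
facts.

\smallskip\noindent\emph{Convex analysis} (see \cite{Br}). The conjugate
$j^*(\sigma):=\sup_r(\sigma r-j(r))$ is convex, lower semicontinuous and
nonnegative, with $j^*(0)=0$. We have $\sigma r\le j(r)+j^*(\sigma)$, with
equality if and only if $\sigma\in\beta(r)$. For $\lambda>0$ the resolvent
$J_\lambda:=(I+\lambda\beta)^{-1}$ is nondecreasing and $1$-Lipschitz,
with $J_\lambda0=0$. The Yosida approximation
$\beta_\lambda:=(I-J_\lambda)/\lambda$ is nondecreasing and Lipschitz, and
$\beta_\lambda(r)\in\beta(J_\lambda r)$.

\smallskip\noindent\emph{The heat semigroup.} The semigroup
$S_\delta:=e^{-\delta A}$ is strongly continuous on $V_1^*$, $H$ and
$V_2$. For $\delta>0$ it maps $V_1^*$ boundedly into $V_2$ and has a
nonnegative symmetric kernel of mass one. Thus it contracts $L^\infty(D)$
and, with $S_\infty v:=v_D$, Jensen's inequality gives
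\begin{equation}\label{jensen}
  \int_Dj(S_\delta v)\le\int_Dj(v),\qquad v\in H,\ \delta\in[0,\infty].
\end{equation}

\smallskip\noindent\emph{Weak convergence.} A bounded, uniformly
integrable sequence in $L^1(Q)$ has a weakly convergent subsequence
(Dunford-Pettis). A convex, strongly lower semicontinuous functional on a
Banach space is weakly lower semicontinuous (Mazur).

\smallskip\noindent\emph{Martingales.} Let $M$ be a continuous local
martingale with $M(0)=0$ and $\langle M\rangle_t\le YZ$ for some random
variables $Y,Z\ge0$. By the Burkholder-Davis-Gundy and Young inequalities,
\begin{equation}\label{bdg}
  \E\sup_{s\le t}|M(s)|\le\eps\,\E Y+C_\eps\,\E Z
  \qquad\text{for every }\eps>0 .
\end{equation}

\subsection{Concept of solution and main results}

The notion of solution is that of \cite{S}.

\begin{defin}[Strong solution]
Let $u$ and $\xi$ be predictable processes with values in $H$ and
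$L^1(D)$, respectively. We call $(u,\xi)$ a strong solution of
\eqref{eq1}--\eqref{eq4} if
\begin{gather}
  \label{sol1}
  u\in L^2(\Omega;C([0,T];V_1^*))\cap L^2(\Omega;L^\infty(0,T;H))
     \cap L^2(\Omega_T;V_2),\\
  \label{sol2}
  \xi,\ j(u),\ j^*(\xi)\in L^1(Q),
\end{gather}
if $\xi\in\beta(u)$ a.e.\ in $Q$, and if, with $w:=Au+\xi+\pi(u)+g$,
almost surely
\begin{equation}\label{sol3}
  (u(t),\varphi)+\int_0^t(w,A\varphi)\,ds
  =\Bigl(u_0+\int_0^tB(u)\,dW,\varphi\Bigr)
  \qquad\forall\,t\in[0,T],\ \varphi\in\bar V_2 .
\end{equation}
\end{defin}

\begin{thm}[Existence]\label{thm:ex}
If {\rm(H1)--(H4)} hold, then \eqref{eq1}--\eqref{eq4} has a strong
solution.
\end{thm}

\begin{thm}[Continuous dependence]\label{thm:cd}
Assume {\rm(H1)}. For $i=1,2$, let $(u_0^i,g_i,B_i)$ satisfy
{\rm(H2)--(H4)} with the same process $m$, and let $(u_i,\xi_i)$ be a
strong solution for these data. Then
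\begin{multline*}
  \E\sup_{t\le T}\norm{u_1-u_2}_*^2+\E\int_0^T\norm{\nabla(u_1-u_2)}^2\,dt\\
  \le C\,\E|u_0^1-u_0^2|_*^2
  +C\,\E\int_0^T\bigl(|g_1-g_2|_*^2+|B_1(u_2)-B_2(u_2)|_*^2\bigr)\,dt,
\end{multline*}
where $C$ depends only on $T$, $C_\pi$ and $C_{B_1}$. For equal data,
$u_1=u_2$ and $\xi_1-\xi_2$ is constant in space; it vanishes when $\beta$
is single-valued.
\end{thm}

The last term of the estimate is $|B_1-B_2|_*^2$ for additive noise, and
is zero when $B_1=B_2$. By Remark~\ref{rmk:hyp}, these two statements
therefore contain the four well-posedness theorems
\cite[Theorems 2.7--2.10]{S}.

\begin{thm}[Regularity]\label{thm:reg}
Assume {\rm(H1)--(H4)}, with $\beta$ single-valued and locally Lipschitz,
$B$ independent of $x$, and $B_D=0$. Suppose that
\begin{gather*}
  u_0\in L^2(\Omega;V_1),\qquad j(u_0)\in L^1(\Omega\times D),\qquad
  g\in L^2(\Omega_T;V_1),\\
  B\in L^2(\Omega_T;\cL_2(U,V_1))\cap
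       L^2(\Omega;L^\infty(0,T;\cL_2(U,V_1^*))),
\end{gather*}
and that for some $R>0$ one of the following holds:
\begin{itemize}
\item[\rm(a)] $\beta'(r)\le R(1+r^2)$ a.e., and $B=B'+B''$ with
$B'\in L^\infty(\Omega_T;\cL_2(U,H))$ and
$B''\in L^2(0,T;L^\infty(\Omega;\cL_2(U,V_1)))$;
\item[\rm(b)] $\beta'\le R(1+j)$ a.e., and
$B\in L^2(0,T;L^\infty(\Omega;\cL_2(U,H^s(D))))$ for some $s>N/2$.
\end{itemize}
Then, writing $B\cdot W:=\int_0^\cdot B\,dW$, the strong solution satisfies
\begin{gather*}
  u\in L^2\bigl(\Omega;C([0,T];H)\cap L^\infty(0,T;V_1)\bigr),\qquad
  u-B\cdot W\in L^2(\Omega;H^1(0,T;V_1^*)),\\
  w-w_D\in L^2(\Omega_T;V_1),\qquad \xi-\xi_D\in L^2(\Omega_T;H),\qquad
  w_D,\,\xi_D\in L^1(\Omega;L^2(0,T)).
\end{gather*}
Moreover, a.e.\ in $\Omega_T$ and for all $\varphi\in V_1$,
\[
  \langle\partial_t(u-B\cdot W),\varphi\rangle
     +\int_D\nabla w\cdot\nabla\varphi=0,\qquad
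  (w,\varphi)=\int_D\nabla u\cdot\nabla\varphi+(\xi+\pi(u)+g,\varphi).
\]
\end{thm}

\begin{rmk}
This is \cite[Theorem 2.12]{S}, except that the arXiv version of that
paper also asserts $w_D,\xi_D\in L^2(\Omega_T)$. That assertion can fail
under its hypotheses. Take $j(r)=r^4/4$, $\pi=0$, $g=0$, $B=0$, and let
$u_0\in L^4(\Omega)\setminus L^6(\Omega)$ be constant in space. Then
$u\equiv u_0$ and $w=\xi=u_0^3\notin L^2(\Omega)$. Our exponent agrees
with the later regularity theorem in \cite{S2}.
\end{rmk}

\section{Well-posedness with additive and multiplicative noise}
\label{sec:wp}

We prove Theorems~\ref{thm:ex} and~\ref{thm:cd}. The regular terms of the
energy balance are collected in the continuous quadratic form
\[
  q(v,h,G):=\norm{\nabla v}^2+(h,v-v_D)-\tfrac12|G|_*^2
  \qquad\text{on }V_1\times H\times\cL_2(U,H).
\]
Put $\kappa:=1+C_\pi^2+C_B^2$. If $v_D=0$, then \eqref{dual} gives
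$C_\pi\norm v^2\le\frac12\norm{\nabla v}^2+\frac12C_\pi^2|v|_*^2$. Hence,
for $x,y\in V_1$ with $x_D=y_D$,
\begin{equation}\label{mono}
  \tfrac\kappa2|x-y|_*^2+q\bigl(x-y,\pi(x)-\pi(y),B(x)-B(y)\bigr)
  \ge\tfrac12\norm{\nabla(x-y)}^2 .
\end{equation}

\subsection{The approximated problem}

For $n\ge1$ let $\lambda_n:=1/\mu_n$. (In this section only
$\lambda_n\to0$ matters.) In the finite-dimensional space $P_nH$ consider
\begin{equation}\label{app}
  du_n+AP_n(Au_n+\xi_n+h_n)\,dt=P_nG_n\,dW,\qquad u_n(0)=P_nu_0,
\end{equation}
where
\[
  \xi_n:=\beta_{\lambda_n}(u_n),\qquad h_n:=\pi(u_n)+g,\qquad G_n:=B(u_n).
\]
The coefficients are progressively measurable, Lipschitz in $u_n$
uniformly in $(\omega,t)$, and square integrable on $\Omega_T$ at $u_n=0$.
So \eqref{app} has a unique adapted solution in
$L^2(\Omega;C([0,T];P_nH))$. Taking means gives $(u_n)_D=m$.

\subsection{The first estimate}

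Apply It\^o's formula to $\frac12\norm{u_n}^2$. Since
$(\xi_n,Au_n)=\int_D\beta_{\lambda_n}'(u_n)|\nabla u_n|^2\ge0$, we get
\[
  \norm{u_n(t)}^2+\int_0^t\norm{Au_n}^2\,ds
  \le\norm{u_0}^2+\int_0^t\bigl(\norm{h_n}^2+\norm{G_n}^2\bigr)\,ds
  +2\int_0^t(u_n,P_nG_n\,dW).
\]
By \eqref{bdg} with $Y=\sup_{s\le t}\norm{u_n}^2$ and
$Z=\int_0^t\norm{G_n}^2\,ds$,
\[
  \E\sup_{s\le t}\norm{u_n}^2+\E\int_0^t\norm{Au_n}^2\,ds
  \le C+C\,\E\int_0^t\bigl(\norm{h_n}^2+\norm{G_n}^2\bigr)\,ds .
\]
As $\norm{\nabla u_n}^2\le\norm{u_n}\norm{Au_n}$, the last integrand is at
most $\eps\norm{Au_n}^2+C_\eps(1+f^2+\norm g^2+\norm{u_n}^2)$. Taking
$\eps$ small and using Gronwall's lemma, we obtain
\begin{equation}\label{est1}
  \E\sup_{t\le T}\norm{u_n}^2+\E\int_0^T\norm{Au_n}^2\,dt\le C .
\end{equation}
In particular $z_n:=(u_n,h_n,G_n)$ is bounded in the Hilbert space $X$ of
progressively measurable elements of
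$L^2(\Omega_T;V_2\times H\times\cL_2(U,H))$.

\subsection{The second estimate}

Now apply It\^o's formula to $\frac12|u_n|_*^2$. We have
$(u_n,AP_ny)_*=(y,u_n-m)$ for $y\in H$, and $P_n$ does not increase
$|\cdot|_*$. Hence, for all $t\in[0,T]$,
\begin{equation}\label{energy_n}
  \tfrac12\E|u_n(t)|_*^2+\E\int_0^t\bigl(q(z_n)+(\xi_n,u_n-m)\bigr)\,ds
  \le\tfrac12\E|u_0|_*^2 .
\end{equation}
By \eqref{est1}, this implies $\int_Q\xi_n(u_n-m)\le C$. Define
\[
  \Phi(r,\sigma):=j(r)+j^*(\sigma)-\sigma m,\qquad
  y_n:=J_{\lambda_n}u_n=u_n-\lambda_n\xi_n .
\]
The integrand $\Phi$ depends on $(\omega,t)$ through $m$, and is convex
and lower semicontinuous in $(r,\sigma)$. We have
$\xi_nu_n\ge\xi_ny_n=j(y_n)+j^*(\xi_n)$ and
$2\sigma m\le j^*(\sigma)+j(2m)$, so that
\begin{equation}\label{Phi}
  \xi_n(u_n-m)\ge\Phi(y_n,\xi_n),\qquad
  \Phi(r,\sigma)\ge j(r)+\tfrac12j^*(\sigma)-\tfrac12j(2m).
\end{equation}
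Therefore (H4) yields
\begin{equation}\label{est2}
  \int_Q\bigl(j(y_n)+j^*(\xi_n)\bigr)\le C .
\end{equation}
Since $L|\xi_n|\le j^*(\xi_n)+j(L)+j(-L)$ for every $L>0$, the sequence
$(\xi_n)$ is bounded and uniformly integrable in $L^1(Q)$.

\subsection{The passage to the limit}

Along a subsequence,
\[
  z_n\wto z=(u,h,G)\ \text{ in }X,\qquad \xi_n\wto\xi\ \text{ in }L^1(Q).
\]
Then $y_n\wto u$ in $L^1(Q)$, because $\lambda_n\xi_n\to0$ there. Also
$u_D=m$ and $G_D=B_D$. The process $\xi$ can be taken predictable, since
the predictable $L^1(D)$-valued processes form a closed subspace of
$L^1(Q)$.

The functional $v\mapsto\E\esssup_t\norm v^2$ on $L^2(Q)$ and the
integrals of $j$ and $j^*$ on $L^1(Q)$ are convex, and lower
semicontinuous by Fatou's lemma. They are thus weakly lower
semicontinuous, and \eqref{est1} and \eqref{est2} give \eqref{sol2} and
$\E\esssup_t\norm u^2<\infty$. The same reasoning applies to $\Phi$, which
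has an integrable lower bound by \eqref{Phi}. So, for every continuous
$\rho:[0,T]\to[0,\infty)$,
\begin{equation}\label{lsc}
  \liminf_{n\to\infty}\int_Q\rho\,\xi_n(u_n-m)
  \ge\int_Q\rho\,\bigl(j(u)+j^*(\xi)-\xi m\bigr).
\end{equation}

Fix $k\ge0$ and test the integrated form of \eqref{app} by $e_k$, for
$n\ge k$. Both sides are continuous affine functions of $(z_n,\xi_n)$ with
values in $L^1(\Omega_T)$, so they pass to the weak limit. Thus, a.e.\ in
$\Omega_T$,
\begin{equation}\label{coord}
  (u(t),e_k)=(u_0,e_k)-\mu_k\int_0^t(Au+\xi+h,e_k)\,ds
  +\int_0^t(e_k,G\,dW).
\end{equation}
The right-hand side is a continuous adapted process $c_k$. Almost surely,
every partial sum of $\sum_kc_k(t)^2$ is bounded by $\esssup_t\norm u^2$
for a.e.\ $t$, hence for all $t$. Consequently $\sum_kc_k(t)e_k$ converges
in $H$ for every $t$, and it converges in $V_1^*$ uniformly in $t$ because
$\mu_k\to\infty$. We take this sum as the representative of $u$. Then $u$
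is predictable, it satisfies \eqref{sol1}, and \eqref{coord} holds for all
$t$ and $k$, almost surely.

\subsection{The energy identity}

We state the identity for differences, so that it also applies to
continuous dependence.

\begin{lem}\label{lem}
Let $(v,h,G)\in X$ with $v\in L^2(\Omega;C([0,T];V_1^*))$, and let
$\zeta\in L^1(Q)$ be progressively measurable. Assume that
\[
  d\langle v,e_k\rangle+\mu_k(Av+\zeta+h,e_k)\,dt=(e_k,G\,dW),\qquad k\ge1 .
\]
Assume also that $v=v_1-v_2$ and $\zeta=\zeta_1-\zeta_2$, where
$v_i\in L^2(Q)$ and $j(v_i),j^*(\zeta_i)\in L^1(Q)$. Then
$\zeta v,\zeta v_D\in L^1(Q)$ and, almost surely, for all $t$,
\begin{equation}\label{ito}
  \tfrac12|v(t)|_*^2+\int_0^t\bigl(q(v,h,G)+(\zeta,v-v_D)\bigr)\,ds
  =\tfrac12|v(0)|_*^2+M(t),
\end{equation}
where $M:=\int_0^\cdot(v,G\,dW)_*$ is a martingale with
$\langle M\rangle_t\le\int_0^t|v|_*^2|G|_*^2\,ds$.
\end{lem}

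\begin{proof}
By the Fenchel-Young inequality and (H1),
\[
  |\sigma r|\le j^*(\sigma)+j(r)+j(-r)\le j^*(\sigma)+(1+C_j)(1+j(r)).
\]
Apply this to the four products $\zeta_i\,S_\delta v_l$ and use
\eqref{jensen}. We find $F\in L^1(\Omega_T)$ such that
\begin{equation}\label{dom}
  \int_D|\zeta\,S_\delta v|\le F\qquad\text{for all }\delta\in[0,\infty].
\end{equation}
The cases $\delta=0$ and $\delta=\infty$ show that
$\zeta v,\zeta v_D\in L^1(Q)$.

Let $0<\delta<\infty$ and $K:=P_nS_\delta$. Write the scalar It\^o formula
for $\frac12\langle v,e_k\rangle^2$, multiply by $e^{-\delta\mu_k}/\mu_k$
and sum over $1\le k\le n$:
\begin{multline*}
  \tfrac12|K^{1/2}v(t)|_*^2+\int_0^t(Av+\zeta+h,Kv-v_D)\,ds\\
  =\tfrac12|K^{1/2}v(0)|_*^2+\tfrac12\int_0^t|K^{1/2}G|_*^2\,ds
  +\int_0^t(Kv,G\,dW)_* .
\end{multline*}
Fix $t$, let $n\to\infty$ and then $\delta\to0$. The operators $K$ and
$K^{1/2}$ are contractions on $H$ and on $V_1^*$, and tend strongly to the
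identity. So the terms without $\zeta$ converge by dominated convergence.
The stochastic integral does so in probability, because the quadratic
variation of the error tends to zero.

For the term $(\zeta,Kv)$, note that $Kv\to S_\delta v$ and then
$S_\delta v\to v$ in $V_2\embed L^\infty(D)$, a.e.\ in $\Omega_T$. The
first limit is dominated by
$C_\delta\norm\zeta_{L^1(D)}\sup_t\norm v_*$ and the second by $F$. Both
bounds are almost surely integrable in time. This proves \eqref{ito} for
fixed $t$, hence for all $t$ by continuity. Finally, the bound on
$\langle M\rangle$ is the Cauchy-Schwarz inequality. It gives
$\E\langle M\rangle_T^{1/2}<\infty$, so $M$ is a martingale.
\end{proof}

\subsection{Conclusion of the proof of existence}

By \eqref{sol1}, \eqref{sol2} and \eqref{coord}, Lemma~\ref{lem} applies
with $v_1=u$, $\zeta_1=\xi$ and $v_2=\zeta_2=0$. Hence
$\xi u,\xi m\in L^1(Q)$ and
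\begin{equation}\label{energy}
  \tfrac12\E|u(t)|_*^2+\E\int_0^t\bigl(q(z)+(\xi,u-m)\bigr)\,ds
  =\tfrac12\E|u_0|_*^2 .
\end{equation}
Put $\rho(t):=e^{-\kappa t}-e^{-\kappa T}$ and define a continuous
quadratic form on $X$ by
\[
  \Psi(v,h',G'):=\E\int_0^T
  \Bigl(\tfrac\kappa2e^{-\kappa t}|v|_*^2+\rho\,q(v,h',G')\Bigr)dt .
\]
Subtract \eqref{energy} from \eqref{energy_n}, multiply by
$\kappa e^{-\kappa t}$ and integrate over $(0,T)$. By Fubini's theorem,
\begin{equation}\label{compare}
  \Psi(z_n)-\Psi(z)+\int_Q\rho\,\xi_n(u_n-m)-\int_Q\rho\,\xi(u-m)\le0 .
\end{equation}
Let $\bar z:=(u,\pi(u)+g,B(u))\in X$. Since $\Psi$ is quadratic,
\[
  \Psi(z_n)-\Psi(z)=\Psi(z_n-\bar z)-\Psi(z-\bar z)+o(1),
\]
the error being a fixed continuous linear functional of $z_n-z$. By
\eqref{mono} and $\rho\le e^{-\kappa t}$, and because the first component
of $z-\bar z$ is zero,
\[
  \Psi(z_n-\bar z)\ge\frac12\E\int_0^T\!\rho\norm{\nabla(u_n-u)}^2dt,\qquad
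  -\Psi(z-\bar z)=\frac12\E\int_0^T\!\rho\,|G-B(u)|_*^2\,dt .
\]
Inserting these relations and \eqref{lsc} in \eqref{compare}, we arrive at
\begin{multline}\label{key}
  \frac12\limsup_{n\to\infty}\E\int_0^T\rho\norm{\nabla(u_n-u)}^2\,dt
  +\frac12\E\int_0^T\rho\,|G-B(u)|_*^2\,dt\\
  +\int_Q\rho\,\bigl(j(u)+j^*(\xi)-\xi u\bigr)\le0 .
\end{multline}
All three integrands are nonnegative, so the three terms vanish. Recall
that $\rho>0$ on $[0,T)$. As $(u_n)_D=u_D$, the first term shows that
$u_n\to u$ in $L^2(\Omega\times(0,\tau);V_1)$ for every $\tau<T$, whence
$h=\pi(u)+g$. As $G_D=B_D$, the second gives $G=B(u)$. The third gives
equality in the Fenchel-Young inequality, that is, $\xi\in\beta(u)$ a.e.\
in $Q$.

Now \eqref{coord} is \eqref{sol3} for $\varphi=e_k$. Given
$\varphi\in\bar V_2$, we may therefore test by $P_nS_\delta\varphi$. As
$n\to\infty$, $AP_nS_\delta\varphi\to S_\delta A\varphi$ in
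$V_2\embed L^\infty(D)$. As $\delta\to0$, $S_\delta A\varphi\to A\varphi$
in $H$ while staying bounded in $L^\infty(D)$, hence weakly$^*$ in
$L^\infty(D)$. Since $\int_0^tw\,ds\in L^1(D)$, we obtain \eqref{sol3} for
$\varphi$. Theorem~\ref{thm:ex} is proved. \qed

\subsection{Continuous dependence}

In the setting of Theorem~\ref{thm:cd}, put
\begin{gather*}
  v:=u_1-u_2,\qquad \zeta:=\xi_1-\xi_2,\qquad
  h:=\pi(u_1)-\pi(u_2)+g_1-g_2,\\
  G:=B_1(u_1)-B_2(u_2),\qquad
  \gamma:=|g_1-g_2|_*^2+|B_1(u_2)-B_2(u_2)|_*^2 .
\end{gather*}
Taking $\varphi=1$ in \eqref{sol3} gives $v_D=0$. Lemma~\ref{lem} applies,
and $(\zeta,v)\ge0$ because $\beta$ is monotone. By (H3) and \eqref{dual},
\[
  |G|_*^2\le C(|v|_*^2+\gamma),\qquad
  |(h,v)|\le\bigl(C_\pi|v|_*+\gamma^{1/2}\bigr)\norm{\nabla v}.
\]
Thus \eqref{ito} and Young's inequality give
\[
  |v(t)|_*^2+\int_0^t\norm{\nabla v}^2\,ds
  \le|v(0)|_*^2+C\int_0^t(|v|_*^2+\gamma)\,ds+2M(t).
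\]
The stated estimate follows from \eqref{bdg}, with
$Y=\sup_{s\le t}|v|_*^2$ and $Z=\int_0^t|G|_*^2\,ds$, and Gronwall's
lemma.

For equal data we get $v=0$. Then \eqref{sol3} gives $(\zeta,e_k)=0$ a.e.\
for all $k\ge1$, so $\zeta=\zeta_D$. If $\beta$ is single-valued, then
$\xi_1=\beta(u_1)=\beta(u_2)=\xi_2$. Theorem~\ref{thm:cd} is proved. \qed

\section{Regularity}
\label{sec:reg}

We prove Theorem~\ref{thm:reg}. As in \cite{S}, we estimate a free energy;
here the computation takes place in finite dimensions.

In \eqref{app} replace the noise coefficient $P_nB$ by $K_nB$, where
$K_n:=P_nS_{\delta_n}$ and $\delta_n:=\mu_n^{-1/2}$.
Section~\ref{sec:wp} used only that the operator applied to the noise maps
into $P_nH$, preserves means, does not increase $\norm\cdot$ or
$|\cdot|_*$, and multiplies each fixed coefficient by a number tending to
$1$. So the estimates and convergences there remain valid, and the limit
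is the unique strong solution. The operator $K_n$ also contracts $V_1$.
The reason for the change is the bound
\begin{equation}\label{Linfty}
  \norm{K_n\varphi}_{L^\infty(D)}\le C\norm\varphi_{L^\infty(D)} .
\end{equation}
Indeed, $S_{\delta_n}$ contracts $L^\infty(D)$, and the norm of
$(I-P_n)S_{\delta_n}:H\to V_2$ is at most
$C\sup_{\mu\ge0}(1+\mu)e^{-\sqrt\mu}$.

Let $j_\lambda(r):=\min_y\{j(y)+|r-y|^2/(2\lambda)\}$. Recall from
\cite{Br} that $j_\lambda'=\beta_\lambda$ and
$j(J_\lambda r)\le j_\lambda(r)$. Define
\[
  \mathcal E_n:=\tfrac12\norm{\nabla u_n}^2+\int_Dj_{\lambda_n}(u_n),
  \qquad p_n:=Au_n+P_n\xi_n .
\]
Since $\lambda_n=1/\mu_n$, choosing $y=u_0$ in the minimum gives
\[
  \mathcal E_n(0)\le\tfrac12\norm{\nabla P_nu_0}^2
  +\tfrac{\mu_n}2\norm{u_0-P_nu_0}^2+\int_Dj(u_0)
  \le\tfrac12\norm{\nabla u_0}^2+\int_Dj(u_0).
\]
Set $\theta_n(r):=R(1+r^2)$ in case (a) and
$\theta_n:=R(1+j_{\lambda_n})$ in case (b). From
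$\beta_\lambda=\beta\circ J_\lambda$ and the properties of $J_\lambda$ we
get $\beta_{\lambda_n}'\le\theta_n$ a.e. It\^o's formula and Young's
inequality now yield
\begin{multline}\label{free}
  \mathcal E_n(t)+\frac12\int_0^t\norm{\nabla p_n}^2\,ds\le\mathcal E_n(0)
  +\int_0^t(p_n,K_nB\,dW)\\
  +\frac12\int_0^t\bigl(\norm{\nabla h_n}^2
  +\norm B_{\cL_2(U,V_1)}^2+\Theta_n\bigr)\,ds,
\end{multline}
where $\Theta_n:=\sum_i\int_D\theta_n(u_n)|K_nBb_i|^2$. To justify this,
apply the formula with $j_{\lambda_n}$ replaced by its convolution with a
nonnegative mollifier, whose second derivative is bounded by the
convolution of $\theta_n$. Then remove the mollifier. The convolutions of
$j_{\lambda_n}$, $\beta_{\lambda_n}$ and $\theta_n$ converge locally
uniformly, and $u_n$ is almost surely bounded on $[0,T]\times D$.

In case (a), the embeddings $V_2\embed L^\infty(D)$ and
$V_1\embed L^4(D)$ give
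\[
  \Theta_n\le C(1+\norm{u_n}_{V_2}^2)\norm{B'}^2
  +C(1+\norm{u_n}_{V_1}^2)\norm{B''}_{\cL_2(U,V_1)}^2 .
\]
In case (b), \eqref{Linfty} and $H^s(D)\embed L^\infty(D)$ give
$\Theta_n\le C(1+\mathcal E_n)\norm B_{\cL_2(U,H^s(D))}^2$. In both cases
there is a deterministic $a\in L^1(0,T)$, independent of $n$, with
\[
  \Theta_n\le C(1+\norm{u_n}_{V_2}^2)+a(t)(1+m^2+\mathcal E_n),
  \qquad m=(u_0)_D .
\]
By \eqref{est1}, $h_n$ is bounded in $L^2(\Omega_T;V_1)$. By \eqref{dual}
and $B_D=0$, we can apply \eqref{bdg} to the martingale in \eqref{free}
with $Y=\int_0^t\norm{\nabla p_n}^2\,ds$ and $Z=\esssup_t|B|_*^2$.
Gronwall's lemma and \eqref{est1} then give
\[
  \E\sup_{t\le T}\mathcal E_n+\E\int_0^T\norm{\nabla p_n}^2\,dt\le C .
\]

By weak lower semicontinuity, $u\in L^2(\Omega;L^\infty(0,T;V_1))$. Its
paths are continuous in $V_1^*$, hence in $H$ by \eqref{dual}. A
subsequence of $p_n-(p_n)_D$ converges weakly in $L^2(\Omega_T;V_1)$, and
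testing by each $e_k$ identifies the limit as $Au+\xi-\xi_D$. This proves
the claims on $\xi-\xi_D$ and $w-w_D$.

For the means we use a standard device of the deterministic theory
(cf.\ \cite{KNP}). Since $\xi\in\partial j(u)$ and $j\ge0$, we have
$\xi\,(m\pm1-u)\le j(m\pm1)$. Integrating over $D$ and using convexity,
\[
  \pm\xi_D\le|D|^{-1}\norm{\xi-\xi_D}\norm u+\tfrac12j(2m)+\tfrac12j(\pm2).
\]
The right-hand side lies in $L^1(\Omega;L^2(0,T))$, and so do $\xi_D$ and
$w_D$. Finally, $(w,Ae_k)=\int_D\nabla w\cdot\nabla e_k$, and the $e_k$
span a dense subspace of $V_1$. Hence \eqref{sol3} gives the first
variational equation and the regularity of $u-B\cdot W$. The second
equation is the definition of $w$, integrated by parts. \qed

\end{document}
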